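\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Sss}{{\mathscr S}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bM}{{\bf M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\De}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\Om}{{\Omega}}
\newcommand{\p}{{\partial}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\TU}{{\widetilde U}}
\newcommand{\Aut}{{\rm Aut}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
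\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Every Kuranishi atlas is concordant to a single chart with finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact space with a Kuranishi atlas. McDuff presented $X$ as a finite quotient of the zero set of an equivariant map on a weighted branched manifold. We remove the branching and keep the group finite: the atlas is concordant to one chart $\Sss: M\to\C^N$, where $M$ is a topological manifold and the group is the symmetric group $\Sym_N$. The number $N$ does not depend on the number of charts, and $M$ is smooth if the atlas is. We also construct the virtual fundamental class without the submersion condition, and without assuming that the chart domains are manifolds. An example shows that the branching cannot be removed if one retains both the original group and the original obstruction space.
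\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

A moduli space $X$ of $J$-holomorphic curves has local descriptions $s^{-1}(0)/\Ga$, in which $\Ga$ is a finite group and $s:U\to E$ is an equivariant map from a manifold to a vector space. If one such chart covers $X$, the virtual fundamental class is the localized Euler class of $s$ divided by $|\Ga|$. Usually one has only a Kuranishi atlas, that is, a family of basic charts $(U_i,E_i,\Ga_i,s_i,\psi_i)_{i\in A}$ with transition data. McDuff \cite[Theorems A and B]{Mc} showed that if the atlas satisfies an equivariant form of Pardon's submersion axiom \cite{P1}, then its charts can be merged into one map $M\to E_A=\prod E_i$ that is equivariant under $\Ga_A=\prod\Ga_i$ and determines the virtual class. Here $M$ is in general only a weighted branched manifold.

Later constructions avoid branching by giving up the finiteness of the group. The global charts of Abouzaid--McLean--Smith \cite{AMS} and Hirschi--Swaminathan \cite{HS} for spaces of stable maps use compact Lie groups of positive dimension. So do the presentations of smooth derived orbifolds that follow from Pardon's theorem on vector bundles over orbispaces \cite{P2}; see Becerra--Lupercio \cite{BL} for explicit ranks of these bundles. In such presentations the group cannot always be finite, since an orbifold need not have a finite covering by a manifold. Our first result says that this obstruction disappears up to concordance, the equivalence relation under which the virtual class is defined in \cite{MW2,Mc}. Definitions are given in \S\ref{ss:defs}; we write $G_x$ for the isotropy group of $x\in X$.

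\medskip
\noindent{\bf Theorem A:} {\it Let $\Kk$ be a $d$-dimensional Kuranishi atlas on a compact space $X$ that satisfies the submersion condition. Then $\Kk$ is concordant to an atlas with a single chart
$$
(M,\ \C^N,\ \Sym_N,\ \Sss,\ \psi).
$$
Thus $M$ is an unbranched topological manifold of dimension $d+2N$ with an action of the symmetric group $\Sym_N$, the map $\Sss:M\to\C^N$ is equivariant for the permutation action on $\C^N$, and $\psi$ induces a homeomorphism $\Sss^{-1}(0)/\Sym_N\to X$. Moreover:
\begin{enumerate}
\item[(i)] $N$ depends only on $d$, on $e=\max_i\dim E_i$, and on $m=\max_x|G_x|$.
\item[(ii)] There is a closed nowhere dense subset of $X$ such that the points of $\psi^{-1}(x)$ have stabilizer $G_x\times\Z/2$ when $x$ lies in this subset, and $G_x$ otherwise.
\item[(iii)] If $\Kk$ is smooth, or oriented, then so are the chart and the concordance.
\end{enumerate}}
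\medskip

Hence every concordance invariant of atlases is determined by its values on single charts. The chart is also unique up to moves that involve only single charts (Proposition~\ref{prop:chain}).

The second result concerns the hypothesis. The submersion condition is essential to the argument of \cite{Mc}, but it is not needed for the virtual class. In a {\it homological atlas} the domains are locally compact spaces that carry homology classes of top degree, and the submersion condition is replaced by the requirement that these classes correspond under Gysin maps $s^!$. Every oriented atlas in the sense of \cite{Mc} is of this kind.

\medskip
\noindent{\bf Theorem B:} {\it Every $d$-dimensional homological atlas is concordant to a homological atlas with a single chart $(M,\C^N,\Sym_N,\Sss,\psi)$ satisfying {\rm (i)} and {\rm (ii)}. There is exactly one way to assign a class $[X]^{vir}_\Kk\in\check H_d(X;\Q)$ to every such atlas $\Kk$ so that concordant atlases have the same class, and so that a single chart $(U,E,\Ga,s,\psi)$ with top class $\mu$ is assigned
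\begin{equation}\label{eq:vir}
\tfrac1{|\Ga|}\,\psi_*(s^!\mu).
\end{equation}
For oriented atlases that satisfy the submersion condition, this is the class of \cite{Mc}.}
\medskip

This covers the extension to homology manifolds suggested in \cite[\S1.3]{Mc}. It also covers atlases about whose local structure nothing is known along a subset of codimension two (Example~\ref{ex:thin}).

One might hope that McDuff's theorem remains true, with the same $\Ga_A$ and $E_A$, when the words ``weighted branched'' are deleted. Proposition~\ref{prop:counter} disproves this. We do not know whether one of $\Ga_A$ and $E_A$ can always be kept if the other is allowed to grow, and our proof gives no explicit value of $N$.

\begin{rmk}{\bf (Outline and sources of the argument)}
The main step is Proposition~\ref{prop:cover}: after adjoining the square root of one suitable function $f:X\to\C$, the orbispace underlying $X$ has a finite covering without isotropy. Such coverings exist locally. Their automorphism groups become acyclic when the coverings are repeatedly replaced by multiples, and the remaining obstruction to gluing lies in fundamental groups that are generated by involutions. The zeros of $f$ absorb these involutions. We then merge the charts by an equation of the form $s(x)=\sum\chi(t_b)e_b$. The concordance comes from deforming $1$ to $f$.

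Several ingredients come from earlier work. Geraschenko--Satriano \cite{GS} used roots of divisors to turn torus quotients into finite abelian quotients; see also the finite flat covers of Kresch--Vistoli \cite{KV}. Our multiples of free $G$-sets play the role of the multiples of the regular representation in \cite{P2}. The acyclicity proof is the K\"unneth argument of Mather \cite{Ma} and Baumslag--Dyer--Heller \cite{BDH}, and its use is modelled on Quillen's plus construction. The equation that merges the charts is a variant of the deformation to the normal cone in \cite{P1,Mc}.
\end{rmk}

\subsection{Basic definitions and facts}\label{ss:defs}

Let $X$ be compact and metrizable. An {\bf atlas} $\Kk$ on $X$ (a weak atlas, in the terminology of \cite{Mc}) consists of a finite open cover $(F_i)_{i\in A}$, finite groups $\Ga_i$ with even dimensional real representations $E_i$, and the following data. We write $F_I=\bigcap_{i\in I}F_i$, $\Ga_I=\prod_{i\in I}\Ga_i$ and $E_I=\prod_{i\in I}E_i$.
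\begin{itemize}
\item {\bf (charts)} For each nonempty $I\subset A$ with $F_I\neq\emptyset$, there are a locally compact separable metrizable $\Ga_I$-space $U_I$, an equivariant map $s_I:U_I\to E_I$, and a map $\psi_I$ inducing a homeomorphism $s_I^{-1}(0)/\Ga_I\to F_I$.
\item {\bf (coordinate changes)} For $I\subset J$, there is a $\Ga_J$-invariant relatively open set $\TU_{IJ}\subset s_J^{-1}(E_I)$ that contains $s_J^{-1}(0)$ and on which $\Ga_{J\less I}$ acts freely. An equivariant map $\rho_{IJ}$ identifies $\TU_{IJ}/\Ga_{J\less I}$ with an open set $U_{IJ}\subset U_I$. These maps commute with $s$ and $\psi$, and $\rho_{IK}=\rho_{IJ}\circ\rho_{JK}$ where both sides are defined.
\end{itemize}
The isotropy group $G_x$ is the stabilizer of a point of $\psi_I^{-1}(x)$. A chart with footprint $F_I=X$ is called {\bf global}; its group is always finite. We write $s_{J\less I}$ for the $E_{J\less I}$-component of $s_J$, and $H_*$ for rational Borel--Moore homology (Appendix~\ref{app}). We consider three kinds of $d$-dimensional atlas.
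\begin{itemize}
\item {\bf (topological)} Each $U_I$ is a manifold of dimension $d+\dim E_I$, and the {\it submersion condition} holds. That is, each $y_0\in\TU_{IJ}$ has a neighborhood in $U_J$ parametrized by a homeomorphism $\phi$ defined near $(0,y_0)\in E_{J\less I}\times\TU_{IJ}$, equivariant under the stabilizer of $y_0$, with
\begin{equation}\label{eq:subm}
\phi(0,y)=y,\qquad s_{J\less I}(\phi(v,y))=v.
\end{equation}
These are the atlases of Theorem~A.
\item {\bf (smooth)} In addition all the data, including $\phi$ and $\phi^{-1}$, are smooth.
\item {\bf (homological)} Each $E_i$ is invariantly oriented, each $U_I$ has covering dimension at most $d+\dim E_I$, and we are given invariant classes $\mu_I\in H_{d+\dim E_I}(U_I)$ such that
\begin{equation}\label{eq:deg}
s_{J\less I}^{\,!}\,\mu_J=\rho_{IJ}^*\mu_I\quad\text{on }\TU_{IJ}.
\end{equation}
\end{itemize}
A topological atlas is {\bf oriented} if it is homological and each $\mu_I$ is the fundamental class of an orientation.

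A {\bf concordance} from $\Kk^0$ to $\Kk^1$ is a $(d+1)$-dimensional atlas of the same kind on $[0,1]\times X$, with boundary, that is the product of $\Kk^\al$ with an interval near $\{\al\}\times X$, for $\al=0,1$. In the homological case its classes are defined on the complement of the boundary. Concordances can be concatenated, and so define an equivalence relation; see \cite[\S4.1]{MW1}.

A {\bf shrinking} $\Kk\sqsubset\Kk'$ is an atlas with the same index sets, obtained by restriction to invariant precompact open sets $U_I\subset U'_I$. It is concordant to $\Kk'$, via the domains $([0,\frac12)\times U_I')\cup([0,1]\times U_I)$. Every atlas has a {\bf tame} shrinking. To state what we need about a tame atlas $\Kk'$, let $\pi:\bigsqcup U_I'\to|\Kk'|$ be the quotient by the group actions and coordinate changes, and put $|U_I'|=\pi(U_I')$. Then:
\begin{itemize}
\item[(T1)] $|\Kk'|$ is Hausdorff, and $U_I'/\Ga_I\to|U_I'|$ is a homeomorphism.
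\item[(T2)] $|U_I'|\cap|U_J'|\subset|U'_{I\cup J}|$, where the right side is empty if $F_{I\cup J}'=\emptyset$.
\item[(T3)] For $I\subset J$ we have $\TU'_{IJ}=s_J^{-1}(E_I)$, and this set has image $|U_I'|\cap|U_J'|$. The two sides of the cocycle identity have the same domain.
\end{itemize}
See \cite[\S\S3.1--3.3]{MW1} and \cite[\S2.5]{MW2}. These results are proved for locally compact separable metrizable domains, and so apply to all three kinds of atlas.

\subsection{Examples}

\begin{example}{\bf (The teardrop)}
The sphere with one cone point of order $p>1$ has no finite orbifold covering by a manifold. Hence it is not of the form $[s^{-1}(0)/\Ga]$ for any global chart, and the concordance in Theorem~A must change the orbifold structure. Let $f:S^2\to\C$ have two nondegenerate zeros, away from the cone point. Adjoining $\sqrt f$ creates two cone points of order $2$, and the resulting orbifold is the quotient of $S^2$ by a dihedral group.
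\end{example}

\begin{example}\label{ex:thin}{\bf (Thin atlases)}
Suppose that each $U_I$ contains an invariant open set $U_I^\circ$ that is an invariantly oriented manifold of dimension $D_I=d+\dim E_I$, and that $\dim(U_I\less U_I^\circ)\le D_I-2$. Suppose also that the $E_i$ are invariantly oriented, that $\rho_{IJ}^{-1}(U_I^\circ)\subset U_J^\circ$, and that orientation preserving maps as in \eqref{eq:subm} exist at the points of $\rho_{IJ}^{-1}(U_I^\circ)$. By the long exact sequence, the restriction $H_{D_I}(U_I)\to H_{D_I}(U_I^\circ)$ is an isomorphism, so the orientation determines $\mu_I$. For the same reason \eqref{eq:deg} can be checked on $\rho_{IJ}^{-1}(U_I^\circ)$, where it holds. Thus Theorem~B applies. No local model is required along $U_I\less U_I^\circ$, which for stable maps is the nodal locus, where such models come from a gluing theorem. This way of obtaining $\mu_I$ is that of Ionel--Parker \cite{IP}.
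\end{example}

\begin{prop}\label{prop:counter}
There is a smooth atlas with $d=4$, $E_A=0$ and $\Ga_A=\Z/3$ on a space $X$ that is not the quotient of any topological $4$-manifold by $\Z/3$.
\end{prop}

\begin{proof}
In this proof cohomology has coefficients $\F_3$ and $\be$ is the Bockstein. Let $\omega=e^{2\pi i/3}$, and let $\Z/3$ act on $\C P^2$ by ${\rm diag}(1,\omega,\omega^2)$. Near each of the three fixed points the generator is ${\rm diag}(\omega,\omega^2)$ in holomorphic coordinates. Remove a ball about each and take the quotient. This gives an oriented manifold $Y_0$ bounded by three copies $L_0,L_1,L_2$ of a lens space $L$. The class $a\in H^1(Y_0)$ of the covering restricts to the same generator $a$ on each copy, and $a\cdot\be a\ne0$ in $H^3(L)$. Interchanging the two coordinates gives a diffeomorphism of $L$ that takes $a$ to $-a$. Use it to glue $L_1$ to $L_2$, obtaining $Y$ with $\p Y=L_0$.

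If $\xi\in H^2(Y)$ restricts to $k_j\be a$ on $L_j$, then $k_1=-k_2$. Evaluating $a\xi$ on $\p Y_0$ gives $k_0+k_1+k_2=0$. Hence
\begin{equation}\label{eq:zero}
H^2(Y)\to H^2(L_0)\ \text{ is zero.}
\end{equation}
Let $X$ be $Y$ with the cone on $L_0$ attached, and let $x_0$ be the vertex. A ball in $\C^2$ with group $\Z/3$, and $X\less\{x_0\}$ with trivial group, are the basic charts of an atlas on $X$.

Suppose that $X=M/\langle g\rangle$, where $M$ is a $4$-manifold and $g^3=1$. As $x_0$ is not a manifold point, it is the image of a fixed point $y_0$; in particular $M$ is connected. On a small punctured ball about $y_0$, the quotient map lifts to a map $q$ into $\C^2\less\{0\}$. On a smaller connected invariant punctured neighborhood we have $q\circ g=\gamma\circ q$ for some deck transformation $\gamma$. If $\gamma=1$, then $q$ descends to a section of the covering of the punctured cone near $x_0$, which is impossible. So $y_0$ is an isolated fixed point, and near $x_0$ the map $M\to X$ is the standard covering of the punctured cone. After making the cone smaller, we may assume that the image $F$ of the other fixed points lies in the interior of $Y$, and that the class $a'\in H^1(Y\less F)$ of the covering $M\to X$ restricts to $\pm a$ on $L_0$.

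By Smith theory \cite[Ch.~V]{Bo}, the components of the fixed set are $\F_3$-cohomology manifolds of positive even codimension. Those of dimension at most two are manifolds \cite[V.16.32]{Br}, so $F$ is a finite disjoint union of points and closed surfaces. Duality gives $H^2(Y,Y\less F;R)\cong H_2(F;R\otimes\mathfrak o_Y)$, naturally in the coefficients $R$, where $\mathfrak o_Y$ is the orientation system. For such $F$, reduction from $R=\Z$ to $R=\F_3$ is onto. Hence the coboundary $\delta a'$ is integral, and $\delta\be a'=\pm\be\delta a'=0$. Thus $\be a'$ extends over $Y$, contradicting \eqref{eq:zero}.
\end{proof}

\section{The main arguments}

We first state two results about orbispaces, which are proved in \S\ref{s:det}. We use them in \S\ref{ss:conc} to build the concordance, and deduce the theorems in \S\ref{ss:proofs}.

\subsection{The ambient orbispace and its covering}

An {\bf orbispace} $\Bb$ is a topological stack that is locally $[Y/G]$ with $G$ finite. We assume that the spaces $Y$ and the underlying space $B$ are separable and metrizable. Coverings and bundles over $\Bb$ are given in each chart by equivariant coverings and bundles over $Y$. Each $x\in B$ is a fixed point in some chart $[Y/G_x]$. After shrinking $Y$, a finite covering becomes the product of $Y$ with a finite $G_x$-set, and a principal bundle with finite group $G$ is given by a homomorphism $G_x\to G$. A map between associated vector bundles is {\bf flat} if it is locally constant in such trivializations. A covering is {\bf free} if each $G_x$ acts freely on the fibre over $x$, or equivalently if its total space has no isotropy.

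Two shrinkings reduce any atlas to one that satisfies the hypothesis of the next proposition.

\begin{prop}\label{prop:amb}
Let $\Kk\sqsubset\Kk'$ with $\Kk'$ tame. There is an orbispace $\Bb$ with compact underlying space $B\supset X$, together with open sets $B_i\subset B$ such that $B_i\cap X=F_i$, principal $\Ga_i$-bundles $P_i$ over $B_i$, and sections $s_i$ of $\Ee_i=P_i\times_{\Ga_i}E_i$, with the following properties. We put $\Ee_i=0$ and $s_i=0$ outside $B_i$.
\begin{enumerate}
\item[(i)] For each $I$, the orbispace $[U_I/\Ga_I]$ is the restriction of $\Bb$ to an open subset of
$$
B^I=\Bigl\{x\in{\textstyle\bigcap_{i\in I}}B_i\ \Big|\ s_j(x)=0\text{ for all }j\notin I\Bigr\}.
$$
Over this subset $\prod_{i\in I}P_i$ is $U_I$ and $(s_i)_{i\in I}$ is $s_I$. The maps $\rho_{IJ}$ forget factors.
\item[(ii)] If $\Kk'$ is smooth, the continuous functions on $B$ whose pullbacks to all $U_I$ are smooth are uniformly dense. We call these functions smooth.
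\end{enumerate}
\end{prop}

Let $\{\pm1\}$ act on $\C$ by multiplication. We identify the underlying space of $\Bb\times[\C/\pm]$ with $B\times\C$ via $(x,z)\mapsto(x,z^2)$.

\begin{prop}\label{prop:cover}
For all $n$ and $m$ there is an integer $N_0=N_0(n,m)>0$ with the following property. Let $\Bb$ be an orbispace, and let $X\subset B$ be a compact set of dimension at most $n$ whose points have isotropy groups of order at most $m$. Then there is a continuous function $f:X\to\C$ such that $\Bb\times[\C/\pm]$ has a free covering of degree $N_0$ over some open neighborhood $\Om\subset B\times\C$ of the graph of $f$.
\end{prop}

\subsection{Construction of the chart and the concordance}\label{ss:conc}

Fix $\Kk$ and $\Bb$ as in Proposition~\ref{prop:amb}. Let $n$ be the least odd positive integer with $n\ge d+e$. Then $\dim X\le n$, and the vector space $W=\C\times\R^{n+1}$ has even dimension.

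\medskip
\noindent{\bf Step 1:} {\it Auxiliary choices.}

Take $f$, $\Om$ and a free covering $C$ of degree $N_0$ from Proposition~\ref{prop:cover}. Every function close to $f$ also has its graph in $\Om$. We may therefore assume that $f$ is defined on all of $B$, and is smooth if $\Kk$ is. Only countably many level sets of $f|_X$ have interior points in $X$. After subtracting a small constant, we may thus assume that $X\cap f^{-1}(0)$ is nowhere dense in $X$.

Let $\Vv$ be the vector bundle over $\Om$ whose fibre is the complex vector space with basis the fibre of $C$. Consider $x\in F_i$, and let $H$ be the isotropy group of $(x,f(x))$. Since $C$ is free, the fibre of $\Vv$ there has $\R[H]$ as a direct summand. Since $\dim E_i\le e$, there is an $H$-equivariant surjection $\R[H]^e\to E_i$. Hence there is a flat real linear surjection $\Vv^e\to\Ee_i$ near $(x,f(x))$.

By Appendix~\ref{app}(e), the graph of $f|_X$ is therefore covered by open sets $\Om_0,\dots,\Om_n$ as follows. Each $\Om_b$ is a finite disjoint union of open pieces. Each piece has a label $i\in A$, lies in $\Om\cap(B_i\times\C)$, and carries a flat surjection $\eta_b:\Vv^e\to\Ee_i$.

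Choose a continuous map $\la=(\la_0,\dots,\la_n):B\to\R^{n+1}$ such that, for $x\in X$,
\begin{equation}\label{eq:la}
\max_b\la_b(x)>0,\qquad\text{and}\qquad \la_b(x)<0\ \text{ if }\ (x,f(x))\notin\Om_b.
\end{equation}
For example, subtract $1/(2n+2)$ from a partition of unity on $X$ and extend to $B$. These conditions are open, so in the smooth case we take $\la$ to be smooth.

Finally, choose a smooth function $\chi$ on $\R$ that vanishes on $(-\infty,0]$ and is positive elsewhere. Let $f_\theta$, $\theta\in[0,1]$, be a smooth path of convex combinations of $1$ and $f$, with $f_\theta=1$ for $\theta\le\frac13$ and $f_\theta=f$ for $\theta\ge\frac23$.

\medskip
\noindent{\bf Step 2:} {\it The equations.}

Define
\begin{gather*}
\Aa=[0,1]\times\Bb\times[\C/\pm]\times\R^{n+1},\\
\Phi:\Aa\to W,\qquad \Phi(\theta,x,z,t)=\bigl(z^2-f_\theta(x),\ t-\la(x)\bigr).
\end{gather*}
The locus $Z=\{x\in X,\ \Phi=0\}$ has underlying space $[0,1]\times X$. The basic charts of the concordance are indexed by $A\sqcup A'\sqcup\{*\}$, where $A'=\{i'\mid i\in A\}$ is a second copy of $A$. To each index $c$ we attach an open set $\Aa_c\subset\Aa$, a finite group $G_c$, a principal $G_c$-bundle $Q_c$ over $\Aa_c$, a representation $R_c$, and a fibrewise linear map
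$$
\ell_c:Q_c\times_{G_c}R_c\longrightarrow{\textstyle\bigoplus_i}\,\Ee_i\oplus W.
$$
\begin{itemize}
\item For $c=i$, let $\Aa_c=\{\theta<\frac13,\ x\in B_i\}$, $G_c=\Ga_i$, $Q_c=P_i$ and $R_c=E_i$. The map $\ell_c$ is the inclusion.
\item For $c=i'$, let $\Aa_c=\{\frac14<\theta<\frac34,\ x\in B_i\}$, $G_c=\Ga_i\times\{\pm1\}$ and $R_c=E_i\oplus W$. The group acts on $E_i$ through $\Ga_i$, and trivially on $W$. The bundle $Q_c$ is the product of $P_i$ with $\C\to[\C/\pm]$, and $\ell_c$ is the inclusion.
\item For $c=*$, let $\Aa_c$ be the set where $\theta>\frac23$, $(x,z^2)\in\Om$, and for each $b$ either $t_b<0$ or $(x,z^2)\in\Om_b$. Put
\begin{equation}\label{eq:N}
l=(n+1)e+n+2,\qquad N=l\,N_0(n,m).
\end{equation}
Let $G_*=\Sym_N$ and $R_*=\C^N$, and let $Q_*$ be the bundle of orderings of the fibres of $C\times\{1,\dots,l\}$. The associated vector bundle is $\Vv^l$. Write its elements as $(v_0,\dots,v_n,v')$, with $v_b\in\Vv^e$ and $v'\in\Vv^{n+2}$, and set
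$$
\ell_*(v_0,\dots,v_n,v')=\Bigl(\,\sum_{b:\,t_b>0}\chi(t_b)\,\eta_b(v_b),\ \ \sigma(v')\Bigr).
$$
Here $\sigma$ sums the coordinates in each copy of $\Vv$ and then applies a fixed linear surjection $\C^{n+2}\to W$.
\end{itemize}
The underlying spaces of $Z\cap\Aa_c$ in the three cases are
$$
[0,\tfrac13)\times F_i,\qquad(\tfrac14,\tfrac34)\times F_i,\qquad(\tfrac23,1]\times X,
$$
the last by \eqref{eq:la}. These will be the footprints. In each case the isotropy groups of points of $Z\cap\Aa_c$ inject into $G_c$. For $c=i$ this uses $z^2=1$, and for $c=*$ it uses the freeness of $C$.

Let $S$ be a set of indices whose footprints have a common point. Let $G_S,R_S,Q_S$ be the corresponding products, the last taken over $\bigcap_{c\in S}\Aa_c$. Write $s=(s_i)_{i\in A}$, and define
$$
\widehat V_S=\Bigl\{(q,r)\in Q_S\times R_S\ \Big|\ (s,\Phi)=\sum_{c\in S}\ell_c[q_c,r_c]\Bigr\},
$$
where $(s,\Phi)$ is evaluated at the point of $\Aa$ below $q$. The group $G_S$ acts on $\widehat V_S$, and $r:\widehat V_S\to R_S$ is equivariant. Its zero set is the restriction of $Q_S$ to $Z$. Near this zero set the orbispace $\widehat V_S$ has no isotropy, and so is a separable metrizable space.

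For $S\subset T$, forgetting the factors $q_c$ with $c\in T\less S$ gives a map
\begin{equation}\label{eq:forget}
\rho_{ST}:\ \widehat V_T\cap\{r_{T\less S}=0\}\longrightarrow\widehat V_S.
\end{equation}
It is a principal $G_{T\less S}$-bundle over an open subset. These maps satisfy the cocycle identity.

\medskip
\noindent{\bf Step 3:} {\it Local structure.}

Let $p\in\widehat V_S$ be a zero of $r$, lying over $a_0=(\theta_0,x_0,z_0,t_0)\in Z$. Put $J=\{i\mid x_0\in F_i\}$, and choose $y_0\in\psi_J^{-1}(x_0)$. The stabilizer $H$ of $p$ is the isotropy group of $a_0$. Thus
\begin{equation}\label{eq:stab}
H=G_{x_0}\ \text{ if }z_0\ne0,\qquad H=G_{x_0}\times\{\pm1\}\ \text{ if }z_0=0.
\end{equation}

Near $a_0$, each $\ell_c$ with $c\in S$ takes values in $\bigoplus_{i\in J}\Ee_i\oplus W$. This is clear unless $c=*$. In that case, for each $b$, either $t_b<0$ near $a_0$, or $(x_0,z_0^2)$ lies in a piece of $\Om_b$, whose label then belongs to $J$. Hence the points of $\widehat V_S$ near $p$ have $x\in B^J$, and by Proposition~\ref{prop:amb}(i) they have $x\in U_J/\Ga_J$.

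Now trivialize all the principal bundles near $a_0$. This identifies a neighborhood of $p$, equivariantly under $H$, with the set of points
$$
(\theta,y,z,t,r)\in[0,1]\times U_J\times\C\times\R^{n+1}\times R_S
$$
near $(\theta_0,y_0,z_0,t_0,0)$ at which
\begin{equation}\label{eq:local}
\Psi:=\bigl(s_J(y)-L(t)r,\ \ \Phi(\theta,y,z,t)-w(r)\bigr)=0\ \in E_J\oplus W.
\end{equation}
Here $L(t):R_S\to E_J$ and $w:R_S\to W$ are $H$-equivariant linear maps, and $L$ is smooth in $t$. Since the $\eta_b$ are flat, $L$ does not depend on $y$. This is what allows us to solve \eqref{eq:local} without an implicit function theorem.

\begin{lemma}\label{le:man}
Suppose that $\Kk$ is topological. Then $\widehat V_S$ is a manifold of dimension $d+1+\dim R_S$ near $p$. For each $c\in S$ it has an $H$-equivariant local product decomposition in which $\theta$ and $r_{S\less\{c\}}$ are the projections to two of the factors. Further, $\Psi$ is locally a projection. If $\Kk$ is smooth, all this holds smoothly.
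\end{lemma}

\begin{proof}
First let $c\notin A$. There are $i\in J$ and an $H$-invariant subspace $R^0\subset R_c$ that $(L(t),w)$ maps isomorphically onto $E_i\oplus W$ for all $t$ near $t_0$. If $c=i'$, take $R^0=R_c$. If $c=*$, use \eqref{eq:la} to choose $b$ with $\la_b(x_0)>0$, and take the sum of invariant complements of $\ker\eta_b$ and $\ker\sigma$ in the corresponding summands. Let $R^1$ be the sum of $R_{S\less\{c\}}$ and an invariant complement of $R^0$ in $R_c$, and write $r=r^0+r^1$.

Using \eqref{eq:subm} for $\{i\}\subset J$, write $y=\phi(v,y')$ with $y'\in\TU_{\{i\}J}$. The $E_{J\less\{i\}}$-component of \eqref{eq:local} says that $v$ is the corresponding component of $L(t)r^1$. This determines $y$ from $(y',t,r^1)$. The component in $E_i\oplus W$ then determines $r^0$ continuously. Thus
$$
(\theta,\ y',\ z,\ t,\ r^1)
$$
are $H$-equivariant local coordinates on the solution set.

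Now let $c=i\in A$. Then $\theta_0<\frac13$ and $*\notin S$. So $L$ is constant, $f_\theta=1$ and $z_0^2=1$. Also $w(r)$ does not involve $r_c$. As before, $(y',r_{S\less\{c\}})$ determines $y$ and then $r_c$. The equation $(z^2-1,\,t-\la(y))=w(r)$ then determines $z$ near $z_0$, and $t$. So the coordinates are $(\theta,y',r_{S\less\{c\}})$.

In both cases the dimension is as stated. The same procedure solves $\Psi=\xi$ for small $\xi$, continuously in $\xi$, so $\Psi$ is locally a projection. In the smooth case every step is smooth.
\end{proof}

The smooth structures obtained from two zeros, with sets $J$ and $K$, agree on their overlap. Indeed, by (T2) both are locally those of one submanifold of $[0,1]\times U'_{J\cup K}\times W\times R_S$.

\begin{lemma}\label{le:class}
Suppose that $\Kk$ is homological. Near its zero set, $\widehat V_S$ is locally compact, has dimension at most $d+1+\dim R_S$, and carries an invariant class $\nu_S$ of that degree, defined where $0<\theta<1$. Near each zero $p$ it is given by
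\begin{equation}\label{eq:nu}
\nu_S=\Psi^!\bigl([(0,1)]\times\mu_J\times[W\times R_S]\bigr).
\end{equation}
Near the zero sets these classes satisfy \eqref{eq:deg} for the maps \eqref{eq:forget}.
\end{lemma}

\begin{proof}
Local compactness follows from \eqref{eq:local}. If $S=I\subset A$, the solution set is locally $[0,\frac13)\times U_I$, which has the required dimension. Otherwise, divide the solution set into finitely many locally closed parts according to the set $\{b\mid t_b>0\}$. On each part the image of $(L(t),w)$ is $E_I\oplus W$, for a fixed nonempty $I\subset J$. Hence $y\in s_J^{-1}(E_I)$, and near $y_0$ this set is $\TU_{IJ}$. The part therefore lies in an affine bundle of rank $\dim R_S-\dim E_I-\dim W$ over a subset of $[0,1]\times\TU_{IJ}\times W$. It has dimension at most $d+1+\dim R_S$, and the sum theorem gives the same bound for the union.

Let $p'$ be a zero close to $p$. Its index set $K$ contains $J$. The map \eqref{eq:local} for $p'$ has $E_{K\less J}$-component $s_{K\less J}(y)$, and where this vanishes the other components are the map \eqref{eq:local} for $p$. By \eqref{eq:deg} and the composition rule for Gysin maps, the two classes \eqref{eq:nu} agree near $p'$. Their germs thus form a $G_S$-invariant section, along the zero set, of the sheaf of top degree classes. By Appendix~\ref{app}(b), it extends to a neighborhood, and is invariant on a smaller one.

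Finally, let $S\subset T$. The map $\Psi$ for $T$ restricts on $\{r_{T\less S}=0\}$ to the map $\Psi$ for $S$. Applying the Gysin maps of $\Psi$ and $r_{T\less S}$ in the two possible orders gives $r_{T\less S}^{\,!}\,\nu_T=\rho_{ST}^*\nu_S$ near each zero.
\end{proof}

If $\Kk$ is an oriented topological atlas, then $\Psi$ is locally a projection, so \eqref{eq:nu} is the fundamental class of an orientation. Note also that both lemmas hold, with dimensions lowered by one, when $\theta$ is held fixed.

\medskip
\noindent{\bf Step 4:} {\it Choice of the domains.}

For $I\subset A$, the equations defining $\widehat V_I$ say that $z^2=1$, $t=\la(x)$, $x\in B^I$ and $r=s_I$. By Proposition~\ref{prop:amb}(i),
$$
V_I=[0,\tfrac13)\times U_I
$$
is an open neighborhood of the zero set in $\widehat V_I$. In the homological case we give it the product class. This agrees with \eqref{eq:nu}, as one sees by first solving for $(z,t,r)$ and then using \eqref{eq:deg}.

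The equations for $S=\{*\}$ do not involve $\theta$. They are
$$
s(x)=\sum_b\chi(t_b)\,\eta_b(v_b),\qquad\bigl(z^2-f(x),\ t-\la(x)\bigr)=\sigma(v'),
$$
where $(v_0,\dots,v_n,v')=[q,r]$. Let $M$ be a small invariant open neighborhood of $\{r=0\}$ in their solution space. Put
$$
\Sss=r:M\to\C^N,\qquad V_{\{*\}}=(\tfrac23,1]\times M,
$$
and let $\psi:\Sss^{-1}(0)\to X$ be the projection to $x$. This defines a global chart $\bM=(M,\C^N,\Sym_N,\Sss,\psi)$.

Every other $S$ meets $A'$, so $\widehat V_S$ lies over $\frac14<\theta<\frac34$. By induction on $|S|$, choose an invariant open neighborhood $V_S$ of the zero set on which the conclusions of Lemma~\ref{le:man} or Lemma~\ref{le:class} hold (both, in the oriented case). For $S\subset T$, take the coordinate change to be \eqref{eq:forget} with domain $V_T\cap\rho_{ST}^{-1}(V_S)$.

\begin{prop}\label{prop:conc}
The charts $(V_S,R_S,G_S,r)$ form a concordance from $\Kk$ to $\bM$. It is topological, smooth, oriented or homological whenever $\Kk$ is.
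\end{prop}

\begin{proof}
The axioms for charts and coordinate changes were checked in Step~2. The only charts that meet the ends are the $V_I$ with $I\subset A$, which form the product of $\Kk$ with an interval, and the product chart $V_{\{*\}}$. The homological axioms hold by Lemma~\ref{le:class}.

It remains to check the submersion condition for $S\subsetneq T$. If $T\subset A$, it is that of $\Kk$. Otherwise choose $c\in S$. The set $V_T$ is covered by product neighborhoods as in Lemma~\ref{le:man}, and in these $r_{T\less S}$ is the projection to a factor. We may take each such neighborhood to be disjoint from its translates by $G_T\less H$. The stabilizer of any of its points then lies in $H$, and so respects the product structure.
\end{proof}

\begin{rmk}
The action on $M$ is defined without using $\phi$. So if $\Kk$ satisfies only Pardon's nonequivariant submersion axiom, $M$ is still a manifold with an action of $\Sym_N$, and the concordance satisfies the nonequivariant axiom.
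\end{rmk}

\subsection{Proof of Theorems A and B}\label{ss:proofs}

\begin{proof}[Proof of Theorem A]
Shrinking changes neither the concordance class nor $d,e,m$. So we may apply Proposition~\ref{prop:conc}, which gives the chart, the concordance and (iii). Part (i) is \eqref{eq:N}. Part (ii) follows from \eqref{eq:stab}, the subset being $X\cap f^{-1}(0)$.
\end{proof}

For Theorem~B we must compare concordant global charts. We use two moves.
\begin{itemize}
\item[(a)] The charts are related by a coordinate change that satisfies \eqref{eq:subm} or \eqref{eq:deg}, as appropriate. This includes restriction to a neighborhood of the zero set.
\item[(b)] The charts are the two ends of a single chart with boundary on $[0,1]\times X$. No collar is required. In the homological case, this means that the ends are disjoint closed invariant subsets of the domain, which meet the zero set exactly over $\{0\}\times X$ and $\{1\}\times X$, and that their complement carries a class $\mu$ with $\p\mu=\mu^1-\mu^0$.
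\end{itemize}

\begin{prop}\label{prop:chain}
Two concordant global charts $\bK^0,\bK^1$, topological or homological, are joined by a finite chain of moves {\rm (a)} and {\rm (b)}.
\end{prop}

\begin{proof}
Regard the concordance as an atlas on $[0,1]\times X$, and shrink it twice so that Proposition~\ref{prop:amb} applies. This changes $\bK^0$ and $\bK^1$ by moves (a). Now carry out the construction of \S\ref{ss:conc} for this atlas.

Only one basic chart, say with index $i$, has footprint meeting $\{\al\}\times X$. Hence at a zero over $\{\al\}\times X$ we have $J=\{i\}$ in \eqref{eq:local}. Define the boundary of the solution set there by requiring that $y\in\p U_i$. It is given by the same equations, with the domain of $\bK^\al$ in place of $U_J$. In the topological case, the coordinates of Lemma~\ref{le:man} show that it is the boundary in the usual sense. In the homological case, the classes \eqref{eq:nu} are defined off the boundary and glue as before. Their boundaries are, with the sign of the end, the corresponding classes for $\bK^\al$. Indeed, this can be checked locally, and Gysin maps commute with boundary maps. Thus the chart with index $*$ gives a move (b) between global charts $\bM^0$ and $\bM^1$ on $X$. Moreover, $\bK^\al$ is joined to $\bM^\al$ by a concordance as in Proposition~\ref{prop:conc} with three basic charts $i,i',*$.

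Consider the slices of this last concordance at fixed $\theta$. At $\theta=0.3$, the chart $\{i,i'\}$ is related by moves (a) both to $\bK^\al$ and to the slice of $i'$. At $\theta=0.7$, the chart $\{i',*\}$ is related by moves (a) both to $\bM^\al$ and to the slice of $i'$. By the same local argument as above, the part of the chart $i'$ with $0.3\le\theta\le0.7$ gives a move (b) between its two slices, after restriction to a neighborhood of the zero set.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is proved exactly as Theorem~A. It implies the uniqueness of $[X]^{vir}_\Kk$. For existence we must show that \eqref{eq:vir} takes the same value on concordant global charts, and by Proposition~\ref{prop:chain} it suffices to consider the two moves.

In move (a), the larger chart has group $\Ga\times G$, section $(s',s'')$ with values in $E\times R$, and class $\mu'$. By \eqref{eq:deg},
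$$
(s',s'')^!\mu'=s'^{\,!}\,s''^{\,!}\,\mu'=s'^{\,!}\rho^*\mu=\rho^*s^!\mu.
$$
On the zero sets $\rho$ is a covering of degree $|G|$, so $\rho_*\rho^*=|G|$. Hence the two values agree.

In move (b), the class $|\Ga|^{-1}\psi_*s^!\mu\in H_{d+1}((0,1)\times X)$ has as its boundary the difference of the values at the two ends. So these values agree in $H_d([0,1]\times X)\cong H_d(X)$.

Finally, let $\Kk$ be an oriented topological atlas. McDuff's class is invariant under oriented concordance \cite[Theorem~B]{Mc}, so by Theorem~A it can be computed from an oriented global chart. For one chart, her branched manifold is a neighborhood of the zero set with constant weight $1/|\Ga|$, and her formula is \eqref{eq:vir}.
\end{proof}

\section{Further details and constructions}\label{s:det}

\subsection{The ambient orbispace}

\begin{proof}[Proof of Proposition~\ref{prop:amb}]
Let $B=\bigcup_I\pi(\overline{U_I})\subset|\Kk'|$. By (T1) it is a Hausdorff continuous image of a compact metrizable space, and so is compact and metrizable. It contains $X$ as the image of the zero sets. Let $O_J$ be the interior in $B$ of $B\cap|U_J'|$. By (T2) we have $O_J\cap O_K\subset O_{J\cup K}$, and each $x\in B$ has a largest index set $J(x)$ with $x\in|U'_{J(x)}|$.

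We claim that $x\in O_J$ for $J=J(x)$. Indeed, $B\less|U_J'|$ is contained in the union of the compact sets
$$
\pi(\overline{U_I})\quad(I\not\subset J),\qquad\pi(\overline{U_I}\less U'_{IJ})\quad(I\subset J).
$$
None of these contains $x$, by the maximality of $J$ and (T3). So the $O_J$ cover $B$.

Let $Y_J\subset U_J'$ be the preimage of $O_J$. For $J\subset K$, the map $\rho_{JK}$ is a free quotient by $\Ga_{K\less J}$. By (T3) it identifies $[Y_K/\Ga_K]$ with $[Y_J/\Ga_J]$ over $O_J\cap O_K$. For arbitrary $J,K$ we identify both with the chart for $J\cup K$. On any multiple overlap, the cocycle identity shows that all these identifications factor through the chart indexed by the union. They therefore define an orbispace $\Bb$.

The projections $\Ga_J\to\Ga_i$, for $J\ni i$, define a principal bundle $P_i$ over $\bigcup_{J\ni i}O_J$. The $E_i$-components of the maps $s_J$ define $s_i$. Let $B_i$ be this union with the closed set $X\less F_i$ removed.

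If $x\in\pi(U_I)$, then $I\subset J(x)$, and it follows that $x\in B^I$. In particular $B_i\cap X=F_i$. Conversely, if $x\in B^I$, then $I\subset J(x)$, and $x\in|U_I'|$ by (T3). Thus $\pi(U_I)\subset B^I\subset|U_I'|$, and $\pi(U_I)$ is open in $|U'_I|$ by (T1). The maps $\rho_{IJ}$ identify the restriction of $\Bb$ to $\pi(U_I)$ with $[U_I/\Ga_I]$, compatibly with the bundles and sections. This proves (i).

For (ii), let $u$ be an invariant smooth function on $U_J'$ with compact support, such that the image of the support meets $B$ only in $O_J$. It defines a continuous function on $B$ that vanishes outside $O_J$. The part of $U_I$ over $O_J$ lifts locally and smoothly to $U'_K$, where $K=I\cup J$, and the lift lies in the submanifold $\TU'_{JK}$. There the function is $u\circ\rho_{JK}$, so it is smooth. Such functions separate the points of $B$, and (ii) follows from the Stone--Weierstrass theorem.
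\end{proof}

\subsection{Acyclic groups of automorphisms}

Put $\langle j\rangle=\{1,2\}\times\{1,2,3\}\times\dots\times\{1,\dots,j\}$ for $j\ge2$. If $C$ is a covering of constant finite degree of an orbispace, define
$$
\La_j=\Aut(C\times\langle j\rangle),\qquad\La(C)={\textstyle\bigcup_j}\,\La_j,
$$
where the automorphisms cover the identity, and $\La_j\subset\La_{j+1}$ via $g\mapsto g\times{\rm id}$. The {\bf swap} is the involution in $\La_2$ that exchanges the two copies of $C$.

\begin{lemma}\label{le:acyc}
The group $\La(C)$ is acyclic over $\Z$, and is normally generated by the swap.
\end{lemma}

\begin{proof}
By restriction to fibres, $\La_j$ embeds in a product of copies of one finite symmetric group. A finitely generated group has only finitely many homomorphisms to a given finite group. Hence $\La_j$ is locally finite, and $\La(C)$ is acyclic over $\Q$.

Now take coefficients $\F_p$. We show by induction on $q$ that for each $k$ there is $j$ such that the inclusion $\iota:\La_k\to\La_j$ is zero on reduced homology in degrees at most $q$. This is clear for $q=0$. Suppose that it holds in degrees below $q$, and increase $j$ so that $p$ divides $j+1$. The inclusion into $\La_{j+1}$ is the composite
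$$
\La_k\xrightarrow{\ {\rm diag}\ }(\La_k)^{j+1}\xrightarrow{\ \iota^{j+1}\ }(\La_j)^{j+1}\longrightarrow\La_{j+1},
$$
where the last map is the block sum. Expand the diagonal image of a class $\xi$ of degree $q$ by the K\"unneth formula. Terms with at least two factors of positive degree are killed by $\iota^{j+1}$. What remains is the sum of the images of $\iota_*\xi$ under the $j+1$ block inclusions $\La_j\to\La_{j+1}$. These inclusions are conjugate, so the sum is $j+1$ times one of its terms, and vanishes. Thus $\La(C)$ is acyclic over $\Q$ and every $\F_p$, and hence over $\Z$.

In particular $\La(C)$ is perfect. So it suffices to show that any two elements $g,h$ commute modulo the normal closure of the swap. Choose $j$ odd with $g,h\in\La_j$. Splitting the last factor of $\langle j+1\rangle$ in half, we write $C\times\langle j+1\rangle=C'\sqcup C'$, with $g=g'\sqcup g'$ and $h=h'\sqcup h'$. The exchange of the halves is conjugate to the swap, since both come from fixed point free involutions of $\langle j+1\rangle$. Modulo the swap we therefore have $g\equiv g'^2\sqcup1$ and $h\equiv1\sqcup h'^2$, and these commute.
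\end{proof}

Let $\De$ be the simplex with vertices $0,\dots,n$. For nonempty $\al\subset\{0,\dots,n\}$, let $\De_\al$ be the corresponding face. A {\bf diagram} is a functor $\al\mapsto T_\al$ from the poset of such sets to spaces. If all the $T_\al$ are contractible, induction on $|\al|$ gives a natural transformation $\De_\al\to T_\al$. The next lemma is a substitute when they are only acyclic.

\begin{lemma}\label{le:double}
Let $T_\al$ be a diagram of acyclic CW complexes. Suppose given $w_a\in\pi_1(T_{\{a\}})$ with $w_a^2=1$, whose image normally generates $\pi_1(T_\al)$ whenever $a\in\al$. Then there are a continuous function $\varphi:\De\to\C$ and a natural transformation
$$
\widetilde g_\al:\ \widetilde\De_\al=\bigl\{(u,z)\in\De_\al\times\C\ \big|\ |z^2-\varphi(u)|\le\tfrac12\bigr\}\longrightarrow T_\al.
$$
\end{lemma}

\begin{proof}
Let $D\subset\C$ be the closed disc of radius $2$. Choose a continuous $h:D\to\C$ with $h(u)=u$ for $|u|\le1$ and $h=1$ on $\p D$. Regard $\R P^2$ as the unit disc with antipodal boundary points identified. We first define a map
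$$
\kappa:\ \bigl\{(u,z)\in D\times\C\ \big|\ |z^2-h(u)|\le\tfrac12\bigr\}\longrightarrow\R P^2.
$$
For $|u|\ge1$ put $\kappa(u,z)=[\pm\sqrt{u/|u|}\,]$. When $|u|=1$ we have $|z^2/u-1|\le\frac12$, so the principal branch gives a continuous square root $\zeta=z/\sqrt{z^2/u}$ of $u$. By Tietze's theorem, $\zeta$ extends over the part $|u|\le1$ as a map to the unit disc, and there we put $\kappa=[\zeta]$. For $u\in\p D$, the map $\kappa$ is independent of $z$, and traces a loop $\gamma$ that generates $\pi_1(\R P^2)$.

Choose $\omega_a:\R P^2\to T_{\{a\}}$ taking $\gamma$ to $w_a$. Form $T_\al^+$ from $T_\al$ by attaching, for each $a\in\al$, a copy of $D$ along the image of $\omega_a\circ\gamma$. This is a diagram of simply connected spaces. Define $h_\al:T_\al^+\to\C$ to be $1$ on $T_\al$ and $h$ on each disc. There are natural maps
$$
\kappa_\al:\ \bigl\{(y,z)\in T_\al^+\times\C\ \big|\ |z^2-h_\al(y)|\le\tfrac12\bigr\}\longrightarrow T_\al,
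$$
given by $(y,z)\mapsto y$ for $y\in T_\al$, and by $\omega_a\circ\kappa$ over the disc with index $a$.

We claim that there is a natural transformation $g_\al:\De_\al\to T_\al^+$. The space of such transformations is the homotopy limit of $T^+$, because $\De_\al$ is the nerve of the poset of nonempty subsets of $\al$. Homotopy limits preserve objectwise weak equivalences \cite[XI.5.6]{BK}. We apply the Bousfield--Kan completion functor $\Z_\infty$ to singular complexes. It takes acyclic spaces to contractible spaces \cite[I.5.5]{BK}, and the natural map $Y\to\Z_\infty Y$ is a weak equivalence for simply connected $Y$ \cite[Ch.~V, \S3]{BK}. Thus in
$$
{\rm holim}\,\Z_\infty T\ \longrightarrow\ {\rm holim}\,\Z_\infty T^+\ \longleftarrow\ {\rm holim}\,T^+
$$
the first space is nonempty and the second arrow is a weak equivalence. This proves the claim.

Now put $\varphi=h_\al\circ g_\al$ on $\De_\al$, and $\widetilde g_\al(u,z)=\kappa_\al(g_\al(u),z)$.
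\end{proof}

\subsection{Construction of the covering}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
By a {\it system} we mean an orbispace whose underlying space $O$ is covered by open sets $O_0,\dots,O_n$, together with free coverings $C_a$ of degree $m!$ over $O_a$, such that $C_a\cong C_b$ over $O_a\cap O_b$. No cocycle condition is imposed.

\medskip
\noindent{\bf Step 1:} {\it Some neighborhood of $X$ carries a system.}

For $x\in X$ there is a free $G_x$-set with $m!$ elements, unique up to isomorphism. So free coverings of degree $m!$ exist near $x$, and any two are isomorphic near $x$. Choose finitely many open sets $V_k\subset B$ carrying such coverings $D_k$, and open sets $V_k'$ that cover $X$ and satisfy $\overline{V_k'}\subset V_k$.

For $x\in X$ choose $k(x)$ with $x\in V'_{k(x)}$, and then an open neighborhood $V(x)\subset V'_{k(x)}$ with the following two properties. If $x\notin\overline{V_k'}$, then $V(x)$ misses $V_k'$. If $x\in\overline{V_k'}$, then $V(x)\subset V_k$ and $D_k\cong D_{k(x)}$ over $V(x)$. Whenever $V(x)$ meets $V(y)$ it meets $V'_{k(y)}$, so $D_{k(x)}\cong D_{k(y)}$ over $V(x)\cap V(y)$.

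By Appendix~\ref{app}(e), $X$ is covered by open sets $O_0,\dots,O_n$, each a disjoint union of open pieces that lie in sets $V(x)$. Define $C_a$ on each piece to be the corresponding $D_{k(x)}$. Since $O_a\cap O_b$ is the disjoint union of the intersections of pieces, this is a system.

\medskip
\noindent{\bf Step 2:} {\it For every system there are $j$ and $f:O\to\C$ such that the product of the orbispace with $\C$ has a free covering of degree $m!\,j!$ over}
$$
\widetilde\Om=\bigl\{(x,z)\in O\times\C\ \big|\ |z^2-f(x)|<\tfrac12\bigr\}.
$$

Put $O_\al=\bigcap_{a\in\al}O_a$. Let $\Gg_\al^j$ be the discrete groupoid with object set $\al$ whose arrows $a\to b$ are the isomorphisms $C_a\times\langle j\rangle\to C_b\times\langle j\rangle$ over $O_\al$. If $O_\al$ is empty, there is exactly one such arrow. The groupoid $\Gg_\al=\bigcup_j\Gg^j_\al$ is connected, and its vertex groups are $\La(C_a|_{O_\al})$. Restriction makes the classifying spaces $T_\al=B\Gg_\al$ into a diagram. By Lemma~\ref{le:acyc}, we may apply Lemma~\ref{le:double} with $w_a$ the swap. Since the spaces $\widetilde\De_\al$ are compact, there is one $j$ such that every $\widetilde g_\al$ takes values in $B\Gg_\al^j$.

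For $a\in\al$, the nerve $\widetilde B_a$ of the category of arrows out of $a$ is a principal $\Aut(a)$-covering of $B\Gg^j_\al$. Hence
$$
C_\al=\widetilde B_a\times_{\Aut(a)}\bigl(C_a|_{O_\al}\times\langle j\rangle\bigr)
$$
is a free covering of degree $m!\,j!$ over $B\Gg_\al^j\times O_\al$. It is independent of $a$ up to canonical isomorphism. For $\al\subset\be$, the pullback of $C_\be$ to $B\Gg^j_\al\times O_\be$ is canonically the restriction of $C_\al$, and these identifications are transitive.

Choose a partition of unity $u=(u_a):O\to\De$ with ${\rm supp}\,u_a\subset O_a$, and put $f=\varphi\circ u$. Then $\widetilde\Om$ is covered by the closed subsets
$$
\widetilde\Om_\al=\bigl\{(x,z)\in\widetilde\Om\ \big|\ u(x)\in\De_\al,\ \ x\in{\rm supp}\,u_a\text{ for all }a\in\al\bigr\}.
$$
Pull $C_\al$ back to $\widetilde\Om_\al$ by the map $(x,z)\mapsto(\widetilde g_\al(u(x),z),\,x)$. We have $\widetilde\Om_\al\cap\widetilde\Om_\be\subset\widetilde\Om_{\al\cup\be}$. By the naturality of $\widetilde g$, on this intersection the coverings for $\al$ and $\be$ are both identified with the covering for $\al\cup\be$. The cocycle condition follows by comparison with the union of three index sets.

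Finite coverings can be glued along a finite closed cover. Indeed, work in a chart near a given point, discard the closed sets that miss this point, and trivialize the remaining coverings so that the transition maps are the identity at the point. Being locally constant, they are then the identity nearby. We obtain the required covering. It is free because each $C_\al$ is.

\medskip
\noindent{\bf Step 3:} {\it Completion of the proof.}

If the assertion of Step~2 holds for a system with some $j$, it holds with every larger $j$, by taking multiples of the covering. We claim that one value $j=j(n,m)$ works for all systems. If not, choose for each $j$ a system for which $j$ fails. The disjoint union of these systems is again a system. Step~2 gives a value of $j$ that works for the union, and hence for each of them, which is a contradiction.

Apply this to the system of Step~1. The set $\widetilde\Om$ is the preimage of
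$$
\Om=\bigl\{(x,\zeta)\in O\times\C\ \big|\ |\zeta-f(x)|<\tfrac12\bigr\}
$$
under the double covering $\Bb\times\C\to\Bb\times[\C/\pm]$. Composing with this double covering gives a covering over $\Om$ of degree $N_0=2\,m!\,j!$. Its total space has no isotropy, so it is free.
\end{proof}

\appendix
\section{Borel--Moore homology and dimension}\label{app}

We list the standard facts used above. For (a)--(c), in which spaces are locally compact, separable and metrizable, see \cite[Ch.~II and~V]{Br} and \cite[Ch.~IX]{Iv}. For (d) and (e), in which they are separable and metrizable, see \cite{En}.

\begin{itemize}
\item[(a)] $H_k(Y)$ is the dual of rational \v Cech cohomology with compact supports. For compact $Y$ it equals $\check H_k(Y;\Q)$. There are proper pushforwards, pullbacks under open inclusions and finite coverings, and cross products. A closed set $Y'\subset Y$ gives a long exact sequence with boundary map $\p:H_k(Y\less Y')\to H_{k-1}(Y')$.

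\item[(b)] If $\dim Y\le D$, then $H_k(Y)=0$ for $k>D$, and $O\mapsto H_D(O)$ is a sheaf on $Y$. A section of any sheaf along a closed subset extends to a neighborhood, and two extensions agree on a smaller one.

\item[(c)] Let $s:Y\to E$ be a map to an oriented even dimensional vector space. Cap product with the pullback of the Thom class is the Gysin map
$$
s^!:H_k(Y)\to H_{k-\dim E}(s^{-1}(0)).
$$
It commutes with the operations in (a), and $(s,s')^!=s^!s'^{\,!}=s'^{\,!}s^!$. Suppose that $s$ is defined on an open subset of $Y\times E$, is an orientation preserving open embedding on each fibre, and vanishes exactly on a graph over $Y$. Then $s^!(\mu\times[E])=\mu$.

\item[(d)] Covering dimension is subadditive for products, and is not raised by passing to a subspace or to the quotient by a finite group. A finite union of locally closed sets of dimension at most $D$ has dimension at most $D$. In particular, a space with an atlas as in \S\ref{ss:defs} has dimension at most $d+\max_i\dim E_i$.

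\item[(e)] Let $X$ be a compact subset of dimension at most $n$ of a space $B$, covered by a family of open subsets of $B$. Then $X$ is covered by $n+1$ open subsets of $B$, each a finite disjoint union of open sets that lie in members of the family. To see this, map $X$ to the nerve of a finite refinement of order at most $n+1$, and group the open stars of the barycentric subdivision by the dimension of the corresponding simplex. Then shrink their preimages to a closed cover of $X$, and thicken the sets in each group to disjoint open subsets of $B$.
\end{itemize}

\end{document}
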